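# A gadget-free proof of Lin's gap reduction for parameterized Set Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin (2019) reduced exact $k$-Set Cover to the problem of distinguishing optimum at most $k$ from optimum above $h$. He deduced that, under SETH, time $N^{k-\varepsilon}$ does not suffice for $h\approx(\log N/\log\log N)^{1/k}$. His proof and its later reformulations use universal sets, codes or perfect hash families. We show that no auxiliary object is needed. Our new universe consists of all labellings of the $k$-subsets of $[h]$ by old elements, and completeness and soundness take a few sentences each. We recover all four of Lin's lower bounds, with slightly better parameters.

## 1. Introduction

A Set Cover instance $I$ is a family $(A_s)_{s\in S}$ of subsets of a nonempty finite set $U$, with repetitions allowed. Equivalently, it is a bipartite graph on $N=|S|+|U|$ vertices. Let $\mathrm{opt}(I)$ be the least number of sets that cover $U$, or $\infty$ if there is no cover. Logarithms are binary, and

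$$g_k(N)=\left(\frac{\log N}{\log\log N}\right)^{1/k}.$$

### 1.1 Lin's theorem

Lin [10] gave the following reduction.

**(R)** Given $I$ and integers $k<h\le(1-o(1))\,g_k(|S|)$, one can compute an instance $I'$ with the same index set $S$ such that $\mathrm{opt}(I)\le k$ implies $\mathrm{opt}(I')\le k$, and $\mathrm{opt}(I)>k$ implies $\mathrm{opt}(I')\ge h$. The running time and the size of the new universe are $|U|^{h^k}|S|^{O(1)}$.

From it he derived his main lower bound (L1) and three companions [10, Theorems 1.1–1.4]. Below, $f$ is any computable function and $\delta\in(0,1)$ is any constant.

- **(L1)** Under SETH, for every $\varepsilon\in(0,1)$ and all sufficiently large $k$, no $f(k)N^{k-\varepsilon}$-time algorithm distinguishes $\mathrm{opt}\le k$ from $\mathrm{opt}>g_k(N)/(1+\delta)$.
- **(L2)** Under ETH, there is an absolute constant $\varepsilon>0$ such that no $f(k)N^{\varepsilon k}$-time algorithm does so.
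- **(L3)** Under the $k$-SUM hypothesis, for every $\varepsilon\in(0,1)$ and all sufficiently large $k$, no $f(k)N^{\lceil k/2\rceil-\varepsilon}$-time algorithm does so.
- **(L4)** If $\mathrm{W}[1]\ne\mathrm{FPT}$, then for every unbounded computable $e:\mathbb N\to\mathbb N$, no $f(k)N^{O(1)}$-time algorithm distinguishes $\mathrm{opt}\le k$ from $\mathrm{opt}>(\log N)^{1/e(k)}$.

The hypotheses are recalled where they are used.

### 1.2 Previous work

Chen and Lin [2] proved W[1]-hardness of every constant approximation factor. Chalermsook et al. [1] ruled out every factor depending only on $k$, under Gap-ETH. Karthik, Laekhanukit and Manurangsi [8] obtained the factor $(\log N)^{1/\mathrm{poly}(k)}$ under all four hypotheses above. Their SETH proof uses algebraic-geometry codes.

I know of three proofs of a reduction of the form (R).

1. Lin [10] builds a "gap gadget" from universal sets. He composes it with the input using Feige's hypercube set system [3].
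2. Karthik and Livni-Navon [9] build the gadget from a code and keep Lin's composition. They recover his parameters with perfect hash families.
3. The shortest starts with Marx's perfect-hashing reduction for monotone circuits [12], in the form given in [4]. It then applies the distributive law, as explained in [11].

Larger gaps were obtained in 2026. Guruswami and Ren [5] and Lin and Zheng [11] proved W[1]-hardness for gaps $\Omega_k(\log N/\log\log N)$, which supersedes (L4). The short proof in [5] uses perfect hash families and starts from Clique or 2-CSP. The self-reduction in [11] is randomized and uses linear hashing and list-recoverable codes. Neither preserves $k$, and the time exponents they exclude are $o(k/\log k)$ and $\varepsilon k$, respectively.

Both papers mention independent work of Karthik, and [5] credits concurrent work with tight time bounds, including under SETH. I have not seen Karthik's manuscript.

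### 1.3 What is new

The contribution is a simpler proof. I do not claim to match the gaps of [5, 11]. The following strengthening of (R) is proved from scratch, with no hashing, code, gadget or randomness.

**Theorem 1.** *Let $1\le k\le h$ and $t=\binom hk$. Given an instance $I$, one can compute in $O(ht\,|S|\,|U|^t)$ steps an instance $I'$ with the same index set $S$ and a universe of size $|U|^t$, such that*

- *if $\mathrm{opt}(I)\le k$, then $\mathrm{opt}(I')\le k$;*
- *if $\mathrm{opt}(I)>k$, then $\mathrm{opt}(I')>h$.*

Compared with (R), there is no upper bound on $h$, the new universe does not depend on $S$, and the exponent falls from $h^k$ to $\binom hk$. Section 5 shows that this exponent is optimal for reductions that transform each set on its own.

Let $\mathrm{Gap}_k$ be the problem of distinguishing $\mathrm{opt}\le k$ from $\mathrm{opt}>g_k(N)$, on $N$-vertex instances with $g_k(N)\ge k$. For large $N$, an algorithm for the problem in (L1)–(L3) also solves $\mathrm{Gap}_k$.

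**Theorem 2.** *Fix $k\ge2$ and $c\ge1.8$, and suppose that $\mathrm{Gap}_k$ can be solved in time $O(N^c)$. Then:*

1. *For all $d$ and $\eta>0$, $d$-SAT on $n$ variables can be solved in time $O(2^{(c/k+\eta)n})$.*
2. *$k$-Orthogonal Vectors in dimension $O(\log n)$ can be solved in time $O(n^c)$.*
3. *If $k\ge3$, then $k$-SUM can be solved in time $O(n^c)$.*

This gives (L1)–(L3) even with $\delta=0$. Moreover, (L1) holds for every $k\ge2$ and (L3) for every $k\ge3$.

Sections 2 and 3 contain the whole proof of (R), (L1) and (L2). The only outside result they use is the Sparsification Lemma, which Lin also uses and which plays no part in creating the gap. Section 4 proves (L3) and (L4).

Refutations of ETH and SETH were recently announced; see the accounts in [11, 14]. I have not checked them and do not use them. If they are correct, then (L1) and (L2) hold vacuously, and their content lies in the underlying reductions. Theorems 1 and 2 state those reductions unconditionally.

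## 2. The reduction

A *labelling* is a function $w$ that assigns an element $w(K)\in U$ to every $k$-element subset $K$ of $[h]=\{1,\dots,h\}$. Let $U'$ be the set of all labellings. For $A\subseteq U$, define

$$A'=\{\,w\in U' : \text{every } i\in[h] \text{ lies in some } K \text{ with } w(K)\in A\,\}.$$

**Lemma 3.** *The following hold for arbitrary subsets of $U$, not necessarily distinct.*

*(a) If $A_1,\dots,A_k$ cover $U$, then $A_1',\dots,A_k'$ cover $U'$.*

*(b) If no $k$ of $A_1,\dots,A_h$ cover $U$, then $A_1',\dots,A_h'$ do not cover $U'$.*

*Proof.* (a) Suppose that $w$ lies in no $A_j'$. Then for each $j\in[k]$ there is $i_j\in[h]$ such that $w(K)\notin A_j$ whenever $i_j\in K$. Take a $k$-set $K\supseteq\{i_1,\dots,i_k\}$. Its label $w(K)$ lies in no $A_j$, a contradiction.

(b) For each $K$, let $w(K)$ be an element of $U$ outside $\bigcup_{i\in K}A_i$. For each $i$ we have $w(K)\notin A_i$ whenever $i\in K$, so $w\notin A_i'$. ∎

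*Proof of Theorem 1.* Let $I'$ be the family $(A_s')_{s\in S}$ on the universe $U'$, which has size $|U|^t$. Since sets may be repeated, the two implications are (a) and (b). To test whether $w\in A_s'$, scan the $t$ labels once for each $i\in[h]$. ∎

**Example.** For $k=2$, a labelling colours the edges of the complete graph on $[h]$ with elements of $U$. It belongs to $A'$ when the edges with colours in $A$ leave no vertex isolated. Part (a) is the fact that a graph and its complement cannot both have an isolated vertex.

**Why hashing is unnecessary.** Written out, the third proof in Section 1.2 has elements $(\phi,w)$. Here $\phi:S\to\Sigma$ ranges over a perfect hash family, and $w$ labels the $k$-subsets of $\Sigma$. The set indexed by $s$ covers $(\phi,w)$ if *the point $\phi(s)$* lies in some $K$ with $w(K)\in A_s$. The hash family ensures that any $h$ sets are sent to distinct points by some $\phi$.

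We keep the product universe, which goes back to [3, 10], and replace "the point $\phi(s)$" by "every point". Completeness survives because any $k$ points lie in a common $k$-set. In the soundness proof we may now choose the points ourselves, so we give point $i$ to the $i$th set.

## 3. The main lower bound

We first choose $h$.

**Lemma 4.** *Let $k\ge2$, $N\ge16$ and $g_k(N)\ge k$. Let $I$ satisfy $|S|\le N/2$ and $|U|\le(\log N)^{\frac34 k!}$. In time $O(N^{1.8})$ one can compute an instance with exactly $N$ vertices whose optimum is at most $k$ if $\mathrm{opt}(I)\le k$, and exceeds $g_k(N)$ otherwise.*

Since $k!\ge2$, the bound $|U|\le(\log N)^{3/2}$ is always sufficient.

*Proof.* Apply Theorem 1 with $h=\lfloor g_k(N)\rfloor$. Then

$$t\le\frac{h^k}{k!}\le\frac{\log N}{k!\,\log\log N},\qquad\text{so}\qquad |U|^t\le N^{3/4}\le N/2.$$

Add empty sets until there are exactly $N$ vertices. An optimum above $h$ is at least $h+1>g_k(N)$. Since $h,t\le\log N$, the number of steps is $O(N^{7/4}\log^2N)=O(N^{1.8})$. ∎

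**Tags.** In each application we describe $k$ families of subsets of a set $U_0$. We form an instance $I$ by adding $k$ new elements, called tags, and putting the $j$th tag into every set of the $j$th family. Then $|U|=|U_0|+k$. Moreover, $\mathrm{opt}(I)\le k$ if and only if $U_0$ can be covered by choosing one set from each family.

**Sparsification Lemma [7].** *For all $d$ and $\beta>0$ there is a constant $C$ with the following property. In time $2^{\beta n}n^{O(1)}$, any $d$-CNF on $n$ variables can be written as a disjunction of at most $2^{\beta n}$ $d$-CNFs on the same variables, each with at most $Cn$ clauses.*

*Proof of Theorem 2(1).* We use the standard encoding of Pătraşcu and Williams [13]. Given a CNF with $n$ variables and at most $Cn$ clauses, let $U_0$ be its set of clauses. Split the variables into $k$ blocks of size at most $\lceil n/k\rceil$. For each assignment to block $j$, put the set of clauses it satisfies into family $j$. Then $\mathrm{opt}(I)\le k$ if and only if the formula is satisfiable.

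Let $N=2k\cdot2^{\lceil n/k\rceil}$. Then $|S|\le N/2$ and $|U|\le Cn+k=O(\log N)$, so Lemma 4 applies for large $n$. We can therefore decide the formula in time $O(N^{1.8}+N^c)=O(2^{cn/k})$.

For a general $d$-CNF, first sparsify with $\beta=\eta/2$, and then decide each resulting formula. ∎

*Proof of (L1).* SETH [6, 7] says that for every $\eta>0$ there is a $d$ such that $d$-SAT has no $O(2^{(1-\eta)n})$-time algorithm. Fix any $k\ge2$, so that $f(k)$ is a constant. An $f(k)N^{k-\varepsilon}$-time algorithm meets the hypothesis of Theorem 2 with $c=\max(k-\varepsilon,1.8)<k$. Take $\eta=(1-c/k)/2$. Then $d$-SAT can be solved in time $O(2^{(1-\eta)n})$ for every $d$, contradicting SETH. ∎

*Proof of (L2).* ETH [6, 7] says that 3-SAT has no $O(2^{\gamma n})$-time algorithm, for some $\gamma\in(0,1)$. Put $\varepsilon=\gamma/2$ and fix any $k\ge2/\varepsilon$. Given an $f(k)N^{\varepsilon k}$-time algorithm, apply Theorem 2(1) with $c=\varepsilon k$ and $\eta=\varepsilon$. This solves 3-SAT in time $O(2^{\gamma n})$, a contradiction. ∎

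## 4. The other lower bounds

Each remaining result needs only an exact encoding with a small universe.

### Orthogonal vectors

We are given $k$ lists of $n$ Boolean vectors. We must choose one vector from each list so that, in every coordinate, some chosen vector is zero.

*Proof of Theorem 2(2).* Let $U_0$ be the set of coordinates, and replace each vector by its set of zero coordinates. Apply Lemma 4 with $N=2kn$. ∎

### $k$-SUM

We are given sets $X_1,\dots,X_k$, each of $n$ integers in $[-n^{2k},n^{2k}]$. We must decide whether there are $x_j\in X_j$ with $\sum_jx_j=0$. The $k$-SUM hypothesis excludes time $O(n^{\lceil k/2\rceil-\varepsilon})$ for every $\varepsilon>0$.

*Proof of Theorem 2(3).* We use standard fingerprinting modulo primes. Let $\mathcal P$ consist of the first $m=\lfloor\log(kn^{2k})\rfloor+1$ primes. Their product exceeds $kn^{2k}$. Hence $\sum_jx_j=0$ if and only if every $p\in\mathcal P$ divides $\sum_jx_j$. Let

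$$U_0=\{(p,a_1,\dots,a_k): p\in\mathcal P,\ a_j\in\mathbb Z_p,\ a_1+\dots+a_k\ne0\text{ in }\mathbb Z_p\}.$$

For each $x\in X_j$, put into family $j$ the set of tuples with $a_j\not\equiv x\pmod p$.

A choice $x_1,\dots,x_k$ misses a tuple exactly when $a_j\equiv x_j\pmod p$ for all $j$. For a given $p$, such a tuple exists in $U_0$ exactly when $p\nmid\sum_jx_j$. So the choice covers $U_0$ if and only if $\sum_jx_j=0$.

By Chebyshev's bound, the $m$th prime is $O(m\log m)$. Thus $|U|\le(\log n)^{k+1+o(1)}$, and the instance can be built in time $n(\log n)^{O(1)}$. For $k\ge3$ we have $k+1<\frac34k!$, so Lemma 4 applies with $N=2kn$ for large $n$. The total time is $O(n^c)$. ∎

Statement (L3) follows by taking $c=\max(\lceil k/2\rceil-\varepsilon,\,1.8)$, which is less than $\lceil k/2\rceil$ for $k\ge3$.

### Clique

The hypothesis $\mathrm{W}[1]\ne\mathrm{FPT}$ says that, for no computable $F$, can one decide in time $F(r)n^{O(1)}$ whether an $n$-vertex graph $G$ has an $r$-clique. We use a variant of the encoding in [8, 10].

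*Proof of (L4).* Let $r\ge3$ and $k=\binom r2$. Name the vertices of $G$ by distinct strings of $b=\lceil\log n\rceil$ bits.

There is one family for each pair $P\subseteq[r]$. It has one set for each map $\alpha:P\to V(G)$ whose image is an edge. The elements of $U_0$ are the triples $(P,Q,\ell)$, where $\ell\in[b]$ and $P,Q$ are pairs sharing exactly one point $i$. Such a triple is covered by precisely

- the maps $\alpha$ in family $P$ for which bit $\ell$ of $\alpha(i)$ is $0$, and
- the maps $\alpha$ in family $Q$ for which bit $\ell$ of $\alpha(i)$ is $1$.

A choice $(\alpha_P)_P$ covers both $(P,Q,\ell)$ and $(Q,P,\ell)$ exactly when $\alpha_P(i)$ and $\alpha_Q(i)$ agree in bit $\ell$. So it covers $U_0$ exactly when all the $\alpha_P$ are restrictions of a single map $[r]\to V(G)$. Such a map sends every pair to an edge. Hence $\mathrm{opt}(I)\le k$ if and only if $G$ has an $r$-clique.

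Let $N=2kn^2$. Then $|S|\le N/2$ and $|U|\le k^2b+k$. Since $e$ is computable and unbounded, we can compute some $k'\ge k$ with $e(k')>k$. Once $n$ exceeds a computable function of $r$, Lemma 4 applies and

$$g_k(N)\ge(\log N)^{1/(k+1)}\ge(\log N)^{1/e(k')}\ge k'.$$

Smaller graphs are handled by brute force.

The instance from Lemma 4 has optimum at most $k\le k'$ if $G$ has an $r$-clique. Otherwise its optimum exceeds $(\log N)^{1/e(k')}$. An algorithm as in (L4), run with parameter $k'$, would therefore decide Clique in time $F(r)n^{O(1)}$ for a computable $F$. ∎

## 5. The exponent is optimal for set-by-set reductions

This section is not needed for the results above. A fooling-set argument shows that, for fixed $h$ and $k$, the size of the universe in Lemma 3 is optimal up to a constant factor.

**Proposition 5.** *Let $2\le k\le h$ and $t=\binom hk$. Let $A\mapsto A^*$ be any map from subsets of $U$ to subsets of a set $V$ that satisfies (a) and (b) of Lemma 3, with $V$ in place of $U'$. Then $|V|\ge\lfloor|U|/t\rfloor^t$.*

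*Proof.* Choose disjoint parts $U_K\subseteq U$ of size $\lfloor|U|/t\rfloor$, one for each $k$-set $K\subseteq[h]$. Consider the $\lfloor|U|/t\rfloor^t$ labellings $w$ with $w(K)\in U_K$ for all $K$. For each of them, put

$$A_i^w=U\setminus\{w(K):K\ni i\}\qquad(i\in[h]).$$

The sets $A_i^w$ with $i\in K$ all miss $w(K)$. By (b), some $v(w)\in V$ therefore lies outside every $(A_i^w)^*$. It suffices to show that $v$ is injective.

Suppose that $w(K)\ne\tilde w(K)$ for some $K$, and fix $j\in K$. We claim that the $k$ sets $A_j^{\tilde w}$ and $A_i^w$, for $i\in K\setminus\{j\}$, cover $U$. Since the parts are disjoint, an element missed by all of them lies in a part $U_L$ with $L\supseteq K$. Thus $L=K$. As $k\ge2$, that element equals both $\tilde w(K)$ and $w(K)$, which is impossible.

By (a), the images of these $k$ sets cover $V$. If $v(w)=v(\tilde w)$, they would all miss this point. Hence $v(w)\ne v(\tilde w)$. ∎
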